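# Finite Floer cylinders in cotangent bundles without bubbling or gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broćić and Cant showed that a family of loops in a closed manifold $M$ can be carried along Floer cylinders in $T^*M$ of any finite length without changing its bordism class. We give a short proof of their theorem. Compactness follows from one $L^r$ inequality, applied after an explicit conical map $T^*M\to\mathbb C^N$. The bordism comes from deforming the Hamiltonian to a fibrewise linear one, for which every solution has zero energy. The proof uses no bubbling analysis, maximum principle, adiabatic limit or gluing. It also removes one hypothesis.

## 1. The theorem

Let $M$ be a closed manifold of dimension $n\ge1$, identified with the zero section of $T^*M$. Let $S^1=\mathbb R/\mathbb Z$. We use the conventions
$$\lambda=p\,dq,\qquad \omega=d\lambda,\qquad \omega(X_H,\cdot)=-dH,\qquad \mathcal A_H(\gamma)=\int_{S^1}H_t(\gamma)\,dt-\gamma^*\lambda .$$
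Let $\Omega\subset T^*M$ be a compact fibrewise starshaped domain with $M\subset\operatorname{int}\Omega$. Put $\rho_c(q,p)=(q,cp)$. Fix the following smooth data, with $t\in S^1$:

* a Hamiltonian $H_t$ such that $H_t\circ\rho_c=cH_t$ outside $\Omega$ for all $c\geq1$;
* an $\omega$-tame almost complex structure $J_t$ such that $\rho_c^*J_t=J_t$ outside $\Omega$ for all $c\ge1$;
* a family of loops $b:P\times S^1\to M$, written $b_y(t)$, where $P$ is a nonempty closed $d$-manifold.

Call $H$ *sufficiently negative* if $\mathcal A_H(\gamma)\le0$ for every loop $\gamma$ that lifts some $b_y$ and avoids $\Omega$.

Put $\Sigma_\ell=[0,\ell]\times S^1$. Let $\mathcal M(H)$ be the space of triples $(u,y,\ell)$ with $y\in P$, $\ell>0$ and $u:\Sigma_\ell\to T^*M$ satisfying
$$\partial_su+J_t(u)\big(\partial_tu-X_{H_t}(u)\big)=0, \tag{1}$$
$$u(0,t)\in T^*_{b_y(t)}M,\qquad u(\ell,t)\in M. \tag{2}$$
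It carries the $C^\infty$ topology, after rescaling $[0,\ell]$ to $[0,1]$.

**Theorem.** *Suppose that $H$ is sufficiently negative.*

1. *The map $\ell:\mathcal M(H)\to(0,\infty)$ is proper.*
2. *There are arbitrarily $C^\infty$-small $\delta_t$, supported in $\Omega$, for which $\mathcal M'=\mathcal M(H+\delta)$ is a smooth $(d+1)$-manifold and $\ell$ is smooth and proper. Hence the fibre $\mathcal M'(\ell_0)$ over any regular value $\ell_0$ is a closed $d$-manifold.*
3. *These $\delta$ can be chosen so that the following holds for every regular value $\ell_0$. The evaluation map*
$$\mathrm{ev}:\mathcal M'(\ell_0)\times S^1\to M,\qquad (u,y,\ell_0,t)\mapsto u(\ell_0,t),$$
*is smooth and is bordant to $b$ as a family of loops. The projection $\mathcal M'(\ell_0)\to P$ has degree $1$. In particular, $\mathcal M'(\ell_0)$ is nonempty.*

The degree statement holds modulo $2$. It also holds over $\mathbb Z$, for a canonical orientation of $\mathcal M'(\ell_0)$ relative to $P$.

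### Previous work

This is the main theorem of Broćić and Cant [BC1, Theorem 1.3]. They assume in addition that $H$ has no $1$-periodic orbits outside $\Omega$. Similar moduli spaces appear earlier in work of Abbondandolo–Schwarz [AS2] and Abouzaid [Ab]. The later papers [BCS, BC2] develop related comparisons between Floer theory and spaces of paths or loops. I know of no proof of the theorem other than the one in [BC1].

In that proof, compactness comes from bubbling analysis in a noncompact target together with a maximum principle. The bordism class is identified by letting $\ell\to0$. This requires a second compactness argument on degenerating domains, uniform inverses for the linearized operators, and Newton iteration.

### What is new

Both of those parts are replaced.

* **The bordism class (§3).** We deform $H$ to $K=p\cdot\dot b_y(t)$. For $K$, the energy identity alone shows that there is exactly one solution for each $(y,\ell)$, and that it is regular. The domain never degenerates.
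* **Compactness (§4).** An explicit map to $\mathbb C^N$ turns (1) and (2) into a Beltrami inequality with real boundary values. One estimate then gives both the $C^0$ bound and the derivative bound, for every tame $J$ as above. Periodic orbits at infinity play no role.

Transversality (§5) follows the method of Floer–Hofer–Salamon [FHS], with a short proof of injectivity. We give it in full, including the case of $s$-independent cylinders. The same lemma serves for both $\mathcal M'$ and the deformation.

The underlying techniques have precedents. Deforming to an equation with only trivial solutions is Gromov's continuity method [G]. Regular zero-energy solutions also occur in [AS1]. The use of the Beurling transform with exponent near $2$ is due to Bojarski [Bo], and Sukhov–Tumanov [ST] applied it to tame structures on $\mathbb C^n$. A Euclidean embedding and Calderón–Zygmund estimates give $C^0$ bounds in [AS1], for $J$ close to a metric almost complex structure.

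## 2. Standard tools

Besides basic Sobolev, Fredholm and degree theory, we use five textbook facts. Write $\bar\partial=\partial_s+i\partial_t$ and $\partial=\partial_s-i\partial_t$.

**(A) The Beurling inequality** [Ah, Chapter V]. For $2\le r<\infty$ there are constants $A_r$, with $A_r\to1$ as $r\to2$, such that
$$\|\partial w\|_{L^r}\le A_r\|\bar\partial w\|_{L^r}$$
for all compactly supported Lipschitz maps $w:\mathbb C\to\mathbb C^N$. To pass from $N=1$ to general $N$, apply the scalar inequality to the Hermitian product of $w$ with a unit vector $e$, take $r$-th powers, and average over $e$.

**(B) Elliptic bootstrapping** [MS, Theorems B.4.1 and B.4.2]. Let $r>2$. A pseudoholomorphic $W^{1,r}$ map from a compact Riemann surface, with boundary on a totally real submanifold, is smooth. Consider a sequence of such maps, with a fixed boundary condition and $C^\infty$-convergent complex structures on domain and target. If the images lie in a compact set and the derivatives are bounded in $L^r$, then a subsequence converges in $C^\infty$.

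**(C) Riemann–Roch** [MS, Appendix C]. A smooth real-linear Cauchy–Riemann operator on an annulus, with totally real boundary conditions, is Fredholm from $W^{k,4}$ to $W^{k-1,4}$ for $k\ge1$. Its kernel and the annihilator of its image consist of smooth sections and do not depend on $k$. Its index is the boundary Maslov index. This vanishes if the boundary conditions extend, up to homotopy, to a totally real subbundle over the annulus.

**(D) The similarity principle** [FHS, Theorem 2.2]. Let $w\not\equiv0$ be a smooth solution of $\partial_sw+I(z)\partial_tw+B(z)w=0$ on a connected open set, where $I,B$ are smooth and $I^2=-1$. At each zero $z_0$,
$$w(z)=(z-z_0)^kc+O(|z-z_0|^{k+1})$$
for some $k\ge1$ and $c\ne0$, where $i$ acts by $I(z_0)$. In particular, the zeros are isolated.

**(E) Sard–Smale** [MS, Appendix A]. Let $\mathcal X,\mathcal Y$ be separable Banach manifolds. Suppose a smooth section of a Banach bundle over $\mathcal X\times\mathcal Y$ is transverse to zero and is Fredholm in the $\mathcal X$ direction. Then its restriction to $\mathcal X\times\{a\}$ is transverse to zero for a residual set of $a\in\mathcal Y$.

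## 3. Deformation to a linear Hamiltonian

Embed $M$ in the **unit sphere** of some $\mathbb R^N$, and identify $T^*M$ with $TM$ by the induced metric. Points of $T^*M$ are then pairs $(q,p)\in\mathbb R^N\times\mathbb R^N$, and
$$|q|=1,\qquad p\cdot q=0,\qquad \lambda=p\cdot dq .$$
For a smooth $\delta$ supported in $\Omega$, and for $y\in P$ and $\tau\in\mathbb R$, put
$$K_t(q,p)=p\cdot\dot b_y(t),\qquad G=(1-\tau)K+\tau(H+\delta).$$
Let $\mathcal N$ be the space of $(u,y,\ell,\tau)$, with $\tau\in[0,1]$, such that $u$ satisfies (2) and
$$S(u):=\partial_tu-X_G(u)-J\partial_su=0. \tag{3}$$
Equation (3) is (1) with $G$ in place of $H$. So the slice $\tau=1$ of $\mathcal N$ is $\mathcal M(H+\delta)$. We will show that
$$\Phi=(y,\ell,\tau):\mathcal N\longrightarrow P\times(0,\infty)\times[0,1]$$
is proper, and that for generic $\delta$ it is a map of $(d+2)$-manifolds which is a diffeomorphism over $\tau=0$.

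### The analytic setting

We use the usual setting. For $y$ near $y_0$, choose diffeomorphisms of $M$, smooth in $(y,t)$, that send $b_y(t)$ to $b_{y_0}(t)$. Compose $u$ with their cotangent lifts and rescale $s$. This makes the domain and the boundary conditions independent of $(y,\ell)$, while the coefficients of the equation depend smoothly on the parameters.

The graph of a solution is pseudoholomorphic, for the structure on $\Sigma_\ell\times T^*M$ that equals $J$ on the fibres and sends $\partial_s$ to $\partial_t+X_G$. Condition (2) is a totally real boundary condition for this graph. So (B) applies to solutions with convergent parameters.

The tuples $(u,y,\ell,\tau)$, with $\tau\in\mathbb R$ and $u\in W^{1,4}$ satisfying (2), form a separable Banach manifold $\mathcal X$. For charts, use the exponential map of the Sasaki metric, in which the fibres and the zero section are totally geodesic. Then $S$ is a smooth section of the bundle with fibre $L^4(u^*TT^*M)$.

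Let $D$ be the linearization of $S$ in $u$. In a trivialization,
$$D\xi=\partial_t\xi-J\partial_s\xi+B\xi,\qquad \xi(0,t)\text{ vertical},\quad \xi(\ell,t)\in TM.$$
Thus $JD$ is a Cauchy–Riemann operator. Lagrangian subspaces are totally real because $J$ is tame. The vertical subbundle is defined over the whole annulus. Along the zero section, the Lagrangians $\{(v\cos\theta,v\sin\theta):v\in T_qM\}$ rotate $TM$ into it. By (C), **$D$ has index $0$.**

### Energy

For every smooth $v:\Sigma_\ell\to T^*M$, Stokes' theorem gives
$$\int_{\Sigma_\ell}\omega(\partial_sv,\partial_tv-X_G)\,ds\,dt=\mathcal A_G(v(0,\cdot))-\mathcal A_G(v(\ell,\cdot)). \tag{4}$$
For a solution $u$, the left side is the energy $E(u)=\int\omega(\partial_su,J\partial_su)$.

Along any lift $\gamma$ of $b_y$ we have $\lambda(\dot\gamma)=K_t(\gamma)$. On the zero section, both $\lambda$ and $K$ vanish. Hence, if $v$ satisfies (2), the right side of (4) equals
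$$\tau\int_{S^1}\Big[(H+\delta-K)_t(v(0,t))-(H+\delta)_t(v(\ell,t))\Big]dt. \tag{5}$$

**Lemma 1.** *The energy is bounded on $\mathcal N$.*

*Proof.* Let $x\in T^*_{b_y(t_0)}M$ lie outside $\Omega$. The bundle $b_y^*T^*M$ has a nowhere vanishing section through $x$: for $n\geq2$ its punctured fibres are connected, and for $n=1$ it is trivial. Rescaling this section gives a lift $\gamma$ that avoids $\Omega$ and has $\gamma(t_0)=x$.

For every smooth $g:S^1\to[1,\infty)$, sufficient negativity gives
$$0\ge\mathcal A_H(\rho_g\gamma)=\int_{S^1} g(t)\,(H-K)_t(\gamma(t))\,dt .$$
Taking $g$ large near $t_0$ shows that $(H-K)_{t_0}(x)\le0$. Since $\Omega$ and $P$ are compact, $(H+\delta-K)_t$ is therefore bounded above on $T^*_{b_y(t)}M$, uniformly in $y$ and $t$. Also $H+\delta$ is bounded on $M$. So (5) is bounded above. ∎

**Lemma 2.** *For $\tau=0$ and any $(y,\ell)$, the only solution is $u(s,t)=(b_y(t),0)$. At this solution $D$ is invertible.*

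*Proof.* The loop $(b_y,0)$ is an orbit of $X_K$, so it gives a solution. Conversely, (5) vanishes when $\tau=0$, so every solution has $\partial_su=0$. Then (2) forces $u=(b_y,0)$.

Let $\xi\in\ker D$ and put $v_\varepsilon=\exp_u(\varepsilon\xi)$. This map satisfies (2), so (4) and (5) give
$$\int\omega(\partial_sv_\varepsilon,J\partial_sv_\varepsilon)=-\int\omega\big(\partial_sv_\varepsilon,S(v_\varepsilon)\big).$$
Since $\partial_sv_\varepsilon=O(\varepsilon)$ and $S(v_\varepsilon)=O(\varepsilon^2)$, the right side is $O(\varepsilon^3)$. The left side is $\varepsilon^2\int\omega(\partial_s\xi,J\partial_s\xi)+O(\varepsilon^3)$. Hence $\partial_s\xi=0$. So $\xi$ is both vertical and tangent to $M$, and therefore vanishes. As $D$ has index $0$, it is invertible. ∎

## 4. Compactness

**Lemma 3.** *For every $\delta$, the map $\Phi$ is proper.*

*Proof.* Fix $L>1$ and consider points of $\mathcal N$ with $1/L\le\ell\le L$. All constants below are uniform over these points.

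**Step 1: a conical map to $\mathbb C^N$.** Choose a smooth function $f>0$ on $T^*M$ with $f=|p|^{1/2}$ for $|p|\ge1$. Define
$$F:T^*M\to\mathbb C^N,\qquad F(q,p)=\frac pf+ifq .$$
Since $p\cdot q=0$, we have $(p/f)\cdot d(fq)=p\cdot dq$. So $F^*\omega_0=\omega$, where $\omega_0$ is the standard symplectic form. In particular, $F$ is an immersion. It is also proper and nowhere zero, and $F\circ\rho_c=c^{1/2}F$ for $|p|\geq 1$ and $c\ge1$.

It follows that there are $\epsilon\in(0,1)$ and $C$ such that, for all tangent vectors $v$,
$$2\omega(v,Jv)\ge\epsilon\big(|dF(v)|^2+|dF(Jv)|^2\big),\qquad |dF(X_G)|\le C|F|. \tag{6}$$
Indeed, such inequalities hold over any compact set. Outside a compact set, $J$ and $X_G$ are invariant under $\rho_c$, so the two sides of each inequality scale in the same way.

**Step 2: a Beltrami inequality.** Put $U=F\circ u$, $\alpha=dF(\partial_su)$ and $\beta=dF(J\partial_su)$. Then
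$$|\alpha\pm i\beta|^2=|\alpha|^2+|\beta|^2\mp2\omega(\partial_su,J\partial_su).$$
By (6), $|\alpha+i\beta|\le\kappa|\alpha-i\beta|$ with $\kappa=\sqrt{1-\epsilon}<1$. By (3), $\partial_sU=\alpha$ and $\partial_tU=\beta+dF(X_G)$. Therefore
$$|\bar\partial U|\le\kappa|\partial U|+C|U|. \tag{7}$$
Moreover, $\|\partial_sU\|_{L^2}$ is bounded by (6) and Lemma 1, and $U(\ell,t)$ lies in the compact set $F(M)$. Integrating in $s$ gives
$$\|U\|_{L^2(\Sigma_\ell)}\le C. \tag{8}$$

**Step 3: reflection.** Let $\Pi_t$ be the orthogonal projection of $\mathbb C^N$ onto $\mathbb C\,b_y(t)$. Put
$$w=\big(-i\,\Pi_t+e^{-i\pi s/(2\ell)}(1-\Pi_t)\big)U .$$
The matrix in parentheses is unitary and has bounded first derivatives. So $|w|=|U|$, and $w$ satisfies (7) with the same $\kappa$ and a larger $C$.

By (2), $w=fq+p/f$ at $s=0$, and $w=fq$ at $s=\ell$. Thus $w$ is real on the boundary. Extend it to a Lipschitz map on $\mathbb C$ by
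$$w(-s,t)=\overline{w(s,t)},\qquad w(s+2\ell,t)=w(s,t)=w(s,t+1).$$
The reflection preserves $|w|$, $|\partial w|$ and $|\bar\partial w|$. So the extension satisfies (7) almost everywhere.

**Step 4: the estimate.** Choose $r>2$ with $\kappa A_r<1$. Fix a nonnegative $\chi\in C_c^\infty(\mathbb C)$ equal to $1$ on $[0,L]\times[0,1]$. Its support meets a bounded number of reflected and translated copies of $[0,\ell]\times[0,1]$. By (A) and (7),
$$\|\partial(\chi w)\|_{L^r}\le A_r\|\bar\partial(\chi w)\|_{L^r}\le\kappa A_r\|\partial(\chi w)\|_{L^r}+C\|w\|_{L^r(\Sigma_\ell)}.$$
Absorbing the first term on the right bounds both $\partial(\chi w)$ and $\bar\partial(\chi w)$. Hence $\|U\|_{W^{1,r}}\le C\|U\|_{L^r}$ on $\Sigma_\ell$. By Sobolev embedding,
$$\|U\|_{L^\infty}\le C\|U\|_{W^{1,r}}\le C'\|U\|_{L^r}\le C'\|U\|_{L^\infty}^{1-2/r}\|U\|_{L^2}^{2/r}.$$
Together with (8), this bounds $U$ in $L^\infty$ and in $W^{1,r}$.

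Since $F$ is a proper immersion, the maps $u$ stay in a compact set and have derivatives bounded in $L^r$. Now (B) finishes the proof. ∎

## 5. Transversality

In this section $u$ solves (2) and (3), for arbitrary values of the parameters. Call $(s,t)$ *injective* if $\partial_su(s,t)\neq0$ and $u(s',t)\ne u(s,t)$ for all $s'\in[0,\ell]\setminus\{s\}$.

**Lemma 4.** *If $\partial_su\not\equiv0$, then the interior zeros of $\partial_su$ are isolated, and almost every point is injective.*

The proof covers a zero set by regular zero sets of derivatives, a device familiar from the study of nodal sets (compare [Bä]).

*Proof.* Differentiating (3) in $s$ gives the differential equation $D\partial_su=0$. So (D) gives the first claim.

Fix $a$ with $0<|a|<\ell$. The maps $u(s+a,t)$ and $u(s,t)$ solve the same equation on the open cylinder where $s,s+a\in(0,\ell)$. They are not identical, since otherwise (4) would give zero energy on a subcylinder of length $|a|$. Near a point where they agree, their difference in a convex coordinate chart,
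$$w(a,s,t)=u(s+a,t)-u(s,t),$$
solves a linear equation in $(s,t)$ as in (D). So the non-isolated coincidence points form an open and closed subset of that cylinder, which must be empty. At every coincidence point, $w$ therefore has the expansion in (D) for some $k\geq 1$. At that point $\partial_s^{k-1}w$ vanishes, and its differential in $(s,t)$ has rank $2$.

Now let $a$ vary. For a fixed chart and fixed $k$, consider the zeros of $\partial_s^{k-1}w$ at which its differential has rank at least $2$. By the implicit function theorem, they lie on countably many smooth curves in $(a,s,t)$-space. Countably many charts and values of $k$ suffice. Projecting these curves to the $(s,t)$-cylinder gives a null set. It contains every interior $(s,t)$ such that $u(s,t)=u(s',t)$ for some $s'\in(0,\ell)\setminus\{s\}$.

It remains to treat $s'\in\{0,\ell\}$. For each $t$, the values of $s$ with $\partial_su(s,t)\ne0$ and $u(s,t)\in\{u(0,t),u(\ell,t)\}$ form a discrete set. By Fubini's theorem, these points also form a null set. ∎

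Choose functions $h_1,h_2,\ldots\in C_c^\infty(S^1\times\operatorname{int}\Omega)$ whose span is dense in that space in the $C^1$ norm. Scale them so that $\|h_j\|_{C^j}\le1$.

**Lemma 5.** *The image of $D$, the section $J\partial_su$, and the sections $X_{h_j}(u)$ together span $L^4(u^*TT^*M)$.*

*Proof.* The span is closed, because $D$ is Fredholm. Suppose that $\eta$ annihilates it under the pairing $\int\omega(\eta,\cdot)$. We must show that $\eta=0$.

By (C), $\eta$ is smooth. Work in a symplectic trivialization, and let $J^*,B^*$ be the $\omega$-adjoints of $J,B$. Integration by parts gives
$$\partial_s(J^*\eta)-\partial_t\eta+B^*\eta=0,\qquad J^*\eta(0,t)\text{ vertical},\quad J^*\eta(\ell,t)\in TM. \tag{9}$$
Since $(J^*)^2=-1$, multiplying by $-J^*$ puts this equation in the form required by (D).

We have $\omega(\eta,X_h)=dh(\eta)$. By density, we may test against any product of a function of $t$ and a function on $\operatorname{int}\Omega$ with compact support. This gives
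$$\int_0^\ell dh\big(\eta(s,t)\big)\,ds=0\qquad\text{for all }t\in S^1,\ h\in C_c^\infty(\operatorname{int}\Omega). \tag{10}$$

**Case 1: $\partial_su\equiv0$.** Then $u=(b_y,0)$ lies in $\operatorname{int}\Omega$. Take the trivialization, and hence the coefficients of (9), independent of $s$. By (10), $\int_0^\ell\eta\,ds=0$ for each $t$. Integrating (9) in $s$ then gives $J^*\eta(0,t)=J^*\eta(\ell,t)$. This vector is both vertical and tangent to $M$, so it is zero.

By (9), all derivatives of $\eta$ then vanish at $s=\ell$. So $\eta$ extends by zero to a smooth solution for $s>\ell$, and (D) gives $\eta=0$.

**Case 2: $\partial_su\not\equiv0$.** Put $m(s)=\int_{S^1}\omega(\eta,J\partial_su)\,dt$. For $\varphi\in C_c^\infty(0,\ell)$ we have $D(\varphi\,\partial_su)=-\varphi'J\partial_su$. Hence $\int\varphi'm\,ds=0$, and $m$ is constant. Since $\eta$ annihilates $J\partial_su$, this constant is zero:
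$$m\equiv0. \tag{11}$$

The map $u$ sends a neighbourhood of $\{\ell\}\times S^1$ into $\operatorname{int}\Omega$, and $\partial_su$ has only countably many interior zeros. So there is a thin open annulus $A=I\times S^1$ on which $u\in\operatorname{int}\Omega$ and $\partial_su\neq0$.

Let $(s_0,t)\in A$ be injective. Choose a small coordinate box around $u(s_0,t)$ inside $\operatorname{int}\Omega$. We can arrange that the whole curve $u(\cdot,t)$ meets the box only for $s$ near $s_0$, and is given there by $s\mapsto(s,0,\dots,0)$. In (10), take $h=\varphi(x_1)x_j$ for $j\ge2$, and then $h=\varphi(x_1)$, cutting off away from the axis. For all $\varphi$ supported near $s_0$, we obtain
$$\int\varphi\,\eta_j\,ds=0\quad(j\geq2),\qquad \int\varphi'\eta_1\,ds=0.$$
So, for $s$ near $s_0$, the vector $\eta(s,t)$ is a constant multiple of $\partial_su(s,t)$.

Define the smooth function $\mu=\omega(\eta,J\partial_su)/\omega(\partial_su,J\partial_su)$ on $A$. We have shown that $\eta=\mu\,\partial_su$ and $\partial_s\mu=0$ at injective points. By Lemma 4, both identities hold on all of $A$. Now (11) reads
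$$\int_{S^1}\mu(t)\,\omega(\partial_su,J\partial_su)\,dt=0\qquad(s\in I).$$
Hence $\mu(t_0)=0$ for some $t_0$. Then $\eta$ vanishes on the segment $I\times\{t_0\}$, and (D) gives $\eta=0$. ∎

## 6. Proof of the theorem

**Properness.** Restrict Lemma 3 to $\tau=1$. This shows that $\ell$ is proper on $\mathcal M(H+\delta)$ for every $\delta$, including $\delta=0$.

**Smoothness.** Let $\mathcal Y$ be the Banach space of absolutely summable real sequences. For $a\in\mathcal Y$, put $\delta=\sum a_jh_j$. This function is smooth and supported in $\Omega$, and it tends to $0$ in $C^\infty$ as $a\to0$.

Regard $S$ as a section over $\mathcal X\times\mathcal Y$. Its derivative in $a_j$ is $-\tau X_{h_j}(u)$. After rescaling $s$ to $[0,1]$, it takes the form $\partial_tu-X_G-\ell^{-1}J\partial_su$. So its derivative in $\ell$ is a nonzero multiple of $J\partial_su$.

At every zero of $S$, the derivative in $(u,\ell,a)$ is therefore onto. This follows from Lemma 5 when $\tau\ne0$, and from Lemma 2 when $\tau=0$. By (E), there are arbitrarily small $a$ for which both $S$ and $S|_{\tau=1}$ are transverse to zero. Fix such an $a$. The restriction $S|_{\tau=0}$ is transverse by Lemma 2.

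Since $D$ has index $0$, the space $\mathcal N$ is a smooth $(d+2)$-manifold with boundary
$$\partial\mathcal N=\big(P\times(0,\infty)\big)\sqcup\mathcal M' ,$$
and $\Phi$ is smooth. Here Lemma 2 identifies the slice $\tau=0$ with $P\times(0,\infty)$. This proves part 2.

By (B) and (C), the implicit function theorem in $W^{k,4}$ gives the same manifold for every $k$. Hence the map $\mathrm{ev}:\mathcal N\times S^1\to M$ given by $u(\ell,t)$ is smooth. On the slice $\tau=0$ it equals $b$.

**Bordism.** Let $\ell_0$ be a regular value of $\ell$ on $\mathcal M'$. By Sard's theorem, choose $\ell_1>\ell_0$ that is regular on both $\mathcal N$ and $\partial\mathcal N$. By Lemma 3:

* $\mathcal N\cap\{\ell=\ell_1\}$ is a compact bordism from $P$ to $\mathcal M'(\ell_1)$;
* $\mathcal M'\cap\{\ell_0\le\ell\le\ell_1\}$ is a compact bordism from $\mathcal M'(\ell_1)$ to $\mathcal M'(\ell_0)$.

The maps $\mathrm{ev}$ and $y$ are defined on both bordisms. On $P$ they equal $b$ and the identity. So $\mathrm{ev}$ on $\mathcal M'(\ell_0)$ is bordant to $b$, and $\mathcal M'(\ell_0)\to P$ has degree $1$ modulo $2$. In particular, $\mathcal M'(\ell_0)$ is nonempty.

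**The integer degree.** Using a connection, define $D$ at all smooth points of $\mathcal X$, whether or not they are solutions. This gives a continuous family of Fredholm operators, with determinant line bundle $\det D$.

Deform the inclusion of $\mathcal N$ through such points in three stages, each with $c$ decreasing from $1$ to $0$. First replace $u$ by $\rho_c\circ u$. Then replace $u(s,t)$ by $u(cs,t)$. Finally replace $\tau$ by $c\tau$. This homotopy preserves (2), ends in the slice $\tau=0$ of $\mathcal N$, and fixes that slice.

On that slice $D$ is invertible, so $\det D$ is canonically oriented there. The homotopy extends this orientation over $\mathcal N$. The kernel and cokernel of $d\Phi$ are those of $D$, so this orients $\mathcal N$ relative to $P\times(0,\infty)\times[0,1]$.

The proper map $\Phi$ now has an integer degree over each component of its target. Computing at $\tau=0$ shows that this degree is $1$. If $y$ is a regular value of $\mathcal M'(\ell_0)\to P$, then $(y,\ell_0,1)$ is a regular value of $\Phi$ with the same preimage. So $\mathcal M'(\ell_0)\to P$, with the induced relative orientation, has degree $1$. ∎
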